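\documentclass[twocolumn,aps,prd,amsmath,amssymb,nofootinbib,floatfix]{revtex4-1}

\usepackage[hidelinks]{hyperref}
\usepackage[T1]{fontenc}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newcommand{\rn}{Reissner-Nordstr\"om}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Ro}{R_{\rm out}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Universal scaling at the extremal black hole critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze the critical point, found numerically by East, where the threshold of collapse in the spherically symmetric Einstein-Maxwell-Vlasov system changes from static shells to extremal black holes. We identify the solution at this point as a regular static shell with an $AdS_2\times S^2$ exterior, and prove that such shells exist for every particle charge-to-mass ratio above unity. From the nonlinear evolution of nearby data, we derive the phase boundary and closed expressions for the time it takes a black hole to form, or the outer edge of the matter to escape. The escape time is a single function that does not depend on the particle distribution. Its two limits are the logarithmic and power laws seen numerically, with the coefficients fixed. We also prove that smooth Vlasov matter with any charge-to-mass ratio above unity can form an extremal black hole in finite time.
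\end{abstract}
\maketitle

\section{Introduction}

The boundary between data that collapse to a black hole and data that do not has many features of a phase transition~\cite{Choptuik,Review}. For collisionless matter, the solutions on this boundary are typically static and unstable, and the time spent near them grows logarithmically with fine tuning~\cite{RRS,OC}. This is called type I behavior. Charge allows a second possibility. Kehle and Unger~\cite{KU} proved, for Vlasov particles of zero or sufficiently small mass, that the threshold solution can be an extremal \rn{} black hole, as had been seen for thin shells~\cite{Proszynski}. They also asked whether perturbing nearly extremal stationary states gives another route to this threshold.

East~\cite{East} found numerically that it does, and that the two kinds of threshold meet at a critical point. He evolved particles with charge $q_0$ and angular momentum $\ell_0$ per unit rest mass, with total charge $Q$ and total mass $M$ (we set $G=c=1$). For $\ell_0$ above a value $\ell_c$, the threshold solutions are static shells with $Q=Q_*<M$. Near $\ell_c$, nearby solutions last a time $T\approx-\kappa^{-1}\ln|Q-Q_*|$, where $\kappa$ is the surface gravity of a black hole with the same mass and charge. For $\ell_0<\ell_c$, the threshold is an extremal black hole and the dispersal time scales as $(Q/M-1)^{-1/2}$. These laws were measured, and supported by considering test particles and null geodesics. The critical point itself is singular in the coordinates of Ref.~\cite{East}.

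Other recent work concerns the extremal branch. Scaling laws with exponent $1/2$ have been proved for a neutral scalar field~\cite{AKU}, following Ref.~\cite{MRT}, and measured for a charged one~\cite{GP}. The near-horizon $AdS_2$ region has been used to describe scalar threshold solutions~\cite{PRT} and thin dust shells~\cite{TW,LR}. In particular, Lange and Reall~\cite{LR} give the bounce time of a thin dust shell with $q_0$ close to one. Finally, extremal black holes cannot form in finite time if $q_0\le1$~\cite{Reall}. Kehle and Melo de Oliveira~\cite{KM} showed that dust can form them for every $q_0>1$, and expected the same for Vlasov matter.

In this work, we treat the critical point analytically in the full Einstein-Maxwell-Vlasov system. We construct the critical solution and control the nonlinear evolution of nearby data. Both branches of the threshold and both scaling laws follow, together with the function that connects them. This is possible because the shell is highly redshifted, so that a very long time at infinity is a short time for the matter. No assumption about the linear spectrum of the shell is needed. We also obtain the Vlasov result expected in Ref.~\cite{KM}.

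\section{Model and Methodology}
\label{sec:model}

We use the matter model of Ref.~\cite{East}, but replace the areal radius $r$ by an affine parameter $s$ along ingoing light cones, as in Refs.~\cite{Winicour,CY}:
\beq
g=-A\,dv^2+2\,dv\,ds+r^2d\Omega^2 \ .
\eeq
The spacetime is flat near the center, where $r=s$ and $A=1$. Thus $v$ is the central proper time. Dots and primes denote $v$ and $s$ derivatives, and we define
\beq
B=A'/2 \ , \qquad z=\dot r+Ar'/2 \ .
\label{eqn:zdef}
\eeq
The matter is described by its rest mass $F(v,s,p)\geq0$ per unit $ds\,dp$, where $p=u_s>0$ is a component of the four-velocity. We take $F$ to be Lipschitz, with compact support in $\{s>0,\ p>0\}$. It can be chosen freely on one cone, and the fields follow by integrating outward. The equations are given in Appendix~\ref{app:evo}.

Outside the matter, $r'$ is a function $k(v)$ of time alone, and
\beq
2zk=f(r):=1-\frac{2M}{r}+\frac{Q^2}{r^2} \ .
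\label{eqn:f}
\eeq
While $k>0$, the exterior metric is $-f\,dt^2+2\,dt\,dr+r^2d\Omega^2$, where
\beq
dt=dv/k
\label{eqn:t}
\eeq
defines the advanced time of Ref.~\cite{East}. So $k$ is the redshift factor of the center. We write $\Ro$ for the areal radius of the outermost particles, which we call the edge.

A static shell has $F$ independent of $v$, and $A>0$ out to its edge $s=s_e$. We call it \emph{critical} if $k=0$. The field equations then give $r=Q=M$ and $A''=2/M^2$ for all $s\ge s_e$, so the exterior is $AdS_2\times S^2$. (Interior limits of this kind are known for electrically counterpoised dust~\cite{MH}.) In derivations we use units where the critical shell has unit mass. We restore $M$ in the final formulas.

We measure the distance of initial data at $v=0$ from a critical shell $F_c$ by
\begin{align}
\eta={}&\sup|F-F_c|+d_H(\supp F,\supp F_c)\nonumber\\
&+|\delta q_0|+|\delta\ell_0| \ .
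\label{eqn:eta}
\end{align}
Here $d_H$ is the Hausdorff distance, and $\delta q_0$ and $\delta\ell_0$ are the changes in the particle parameters. Let $D(v)$ be the same quantity at time $v$, and fix some $s_1>s_e$. In Appendix~\ref{app:stab} we show that there is a constant $\Lambda$ such that the solution exists and obeys
\beq
D(v)\le\eta\, e^{\Lambda|v|}
\label{eqn:stab}
\eeq
as long as the right side is small. During this time, the fields on $s\le s_1$ are within $O(D)$ of their critical values. This rough bound is all that we need to know about the interior dynamics.

\section{Results}

We begin with the critical solution. Since $A''=2/M^2$ outside a critical shell, $B^2-A/M^2$ is constant there. We define
\beq
\lambda^2=B^2-A/M^2 \ , \qquad h=B(s_e)/\lambda \ .
\label{eqn:lambda}
\eeq
The following is proved in Appendix~\ref{app:static}.

\begin{theorem}
\label{thm:static}
(i) Let $q_0>1$. The static shells with $F\propto(E_0-E)_+$, where $E$ is the particle energy, include a one parameter family along which $k$ has a simple zero as a function of $\ell_0/M$. It is positive for $\ell_0>\ell_c$.

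(ii) Every critical shell, with any distribution function, has $\lambda^2>0$, $h>1$, and
\beq
\ell_c<M\sqrt{q_0^2-1} \ .
\label{eqn:bound}
\eeq
This bound is sharp.
\end{theorem}

The profile in (i) is that of Ref.~\cite{East}, taken with a large amplitude. For $q_0=1.25$ the bound is $0.75M$, compared with $\ell_c\approx0.67M$ found there. The critical shell is regular. Its charge per unit areal radius is unbounded only because $r'$ vanishes at the edge.

Outside any static shell, $f=Ak^2$ and $df/dr=2Bk$. These imply
\beq
M^2-Q^2=k^2(r^4B^2-Q^2A) \ .
\label{eqn:staticmass}
\eeq
Hence, as $k\to0^+$ along the family,
\beq
\kappa\simeq\lambda k \ , \qquad \Ro-M\simeq hM^2\kappa \ .
\label{eqn:staticlimit}
\eeq
It follows that $\kappa\propto\ell_0-\ell_c$ and $1-Q/M\propto(\ell_0-\ell_c)^2$. Equation~\eqref{eqn:staticlimit} also allows $h$ to be read off from static solutions. The most compact shell quoted in Ref.~\cite{East}, with $Q/M=0.9994$ and $\Ro/M=1.065$, indicates $h\approx1.9$.

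We now turn to dynamical solutions near any given critical shell. Let $y=r-Q$, and evaluate $X=(y,k,z)$ at the vacuum point $s=s_1$. Equation~\eqref{eqn:zdef}, its $s$ derivative, and the outgoing Raychaudhuri equation give
\begin{align}
\dot y&=z-Ak/2 \ , & \dot k&=z'-Bk \ , \nonumber\\
\dot z&=Bz-Az'/2 \ , & z'&=\frac{r+Q}{2r^3}\,y-\frac{zk}{r} \ ,
\label{eqn:X}
\end{align}
where the last relation is Eq.~\eqref{eqn:z} in vacuum. Equation~\eqref{eqn:f} becomes
\beq
2(M-Q)=y^2/r-2rzk \ .
\label{eqn:mass}
\eeq
These equations are exact. The critical shell has $X=0$, so $X=O(D)$. The matter enters Eq.~\eqref{eqn:X} only through the coefficients, and never as a source. Therefore
\beq
\dot X=[L+O(D)]X \ ,
\label{eqn:XL}
\eeq
where the constant matrix $L$ is obtained by setting $z'=y$ and giving $A$ and $B$ their critical values.

The linear system $\dot X=LX$ is equivalent to
\beq
y=\dot k+Bk \ , \quad z=\ddot k+B\dot k+\frac{Ak}{2} \ , \quad \dddot k=\lambda^2\dot k \ .
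\label{eqn:lin}
\eeq
With $x=e^{\lambda v}$, its general solution is $\lambda k=P(x)/x$, where
\beq
P(x)=a_+x^2+a_0x+a_- \ .
\eeq
This is the familiar triplet of dilaton solutions on $AdS_2$~\cite{MSY,HLP}. We assign to any initial data the amplitudes $(a_0,a_+,a_-)$ of the linear solution with the same $X(0)$. They have dimensions of inverse time, and we denote their Euclidean norm by $\eps=O(\eta)$. All sufficiently small triples occur, with $\eta=O(\eps)$ (Appendix~\ref{app:stab}).

Take $\Lambda\ge\lambda$, set $c=\lambda/(2\Lambda)$, and restrict to $\eta^c\le x\le\eta^{-c}$. By Eq.~\eqref{eqn:stab}, both $D$ and $\int D\,dv$ are $O(\eta^{1/2})$ in this range. Since $\|e^{Lv}\|=O(e^{\lambda|v|})$, Duhamel's formula and Gr\"onwall's inequality applied to Eq.~\eqref{eqn:XL} give $X=e^{Lv}X(0)+O(\rho)$, where $\rho=\eps\eta^{1/2}(x+1/x)$. The edge is at $s_e+O(D)$, so $\Ro-Q=y-k(s_1-s_e)+O(\rho)$. Using $B'=1$ outside the critical shell, we find
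\begin{subequations}
\label{eqn:master}
\begin{align}
\lambda k&=a_+x+a_0+a_-/x+O(\rho) \ , \label{eqn:k}\\
\Ro-Q&=(h+1)a_+x+ha_0\nonumber\\
&\quad+(h-1)a_-/x+O(\rho) \ . \label{eqn:R}
\end{align}
\end{subequations}
Substituting Eq.~\eqref{eqn:lin} into Eq.~\eqref{eqn:mass} at $v=0$ gives
\beq
\Delta:=\frac{M^2-Q^2}{M^4}=a_0^2-4a_+a_-+O(\eta\eps^2) \ .
\label{eqn:Delta}
\eeq
When $\Delta\ge0$ we write $\kappa=\sqrt\Delta$, which is the surface gravity to leading order.

Equations~\eqref{eqn:master} and~\eqref{eqn:Delta} hold for the full nonlinear solution. A shell with $a_->0$ is falling in at early times. Its advanced time obeys $dt\simeq dx/P(x)$, and its fate depends on whether $P$ has a positive root.

To state this precisely, consider a sequence of data with $\eta\to0$ and
\[
(a_0,a_+,a_-)/\eps\to(\hat a_0,\hat a_+,\hat a_-) \ , \qquad \hat a_->0 \ .
\]
If $\hat a_+=0$ and $\hat a_0\ge0$, we also require $\hat a_0>0$ and $|a_+|\ge\eps\eta^{c/2}$. This removes a wedge of vanishing width around the static branch of the threshold. We measure advanced time from when the edge falls through a radius $R_f$, where $R_f$ is bounded and $(R_f-M)/\eps\to\infty$. If $R_f-M\le\eps\eta^{-c/4}$, nothing more is assumed. For larger $R_f$, such as the value $10M$ used in Ref.~\cite{East}, we assume that the solution stays regular near its edge out to $R_f$.

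\begin{theorem}
\label{thm:main}
Let $\Delta_*=[\max(a_0,0)]^2$. Sufficiently far along the sequence the following holds, where $\simeq$ means that the ratio of the two sides tends to one.

(a) If $\Delta\ge\Delta_*$, all of the matter falls into a \rn{} black hole. The edge crosses the horizon after a time
\beq
T_{\rm BH}\simeq\frac1\kappa\ln\left[1+\frac{(h-1)\kappa}{\kappa-a_0}\right] \ .
\label{eqn:TBH}
\eeq

(b) If $\Delta<\Delta_*$, the edge turns around and returns to $R_f$ after a time
\beq
T\simeq
\begin{cases}
\dfrac{2}{\sqrt{-\Delta}}\arccot\dfrac{a_0}{\sqrt{-\Delta}} & \text{if } Q>M\\[3mm]
\dfrac{2}{\sqrt{\Delta}}\artanh\dfrac{\sqrt\Delta}{a_0} & \text{if } Q<M \ ,
\end{cases}
\label{eqn:T}
\eeq
with $\arccot$ taking values in $(0,\pi)$. It then keeps expanding, at a speed bounded below, for as long as the solution is regular near the edge.

At $Q=M$ both formulas are understood as limits.
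\end{theorem}

The proof is completed in Appendices~\ref{app:edge} and~\ref{app:times}. We now describe the consequences.

The phase boundary is
\beq
1-Q_*/M=
\begin{cases}
(Ma_0)^2/2 & \text{if } a_0>0\\
0 & \text{if } a_0<0 \ .
\end{cases}
\label{eqn:boundary}
\eeq
This is the phase diagram of Ref.~\cite{East}, with $a_0$ in the role of $\ell_0-\ell_c$. The first line holds to leading order. It corresponds to $a_+=0$, for which Eq.~\eqref{eqn:master} settles to the static values in Eq.~\eqref{eqn:staticlimit}. The second line is exact, since the theorem covers arbitrarily small values of $|Q-M|$ when $\hat a_0<0$.

Equation~\eqref{eqn:T} contains neither $\lambda$ nor $h$. Thus $|a_0|T$ depends only on $\Delta/a_0^2$ and the sign of $a_0$, in the same way for every $q_0$ and every distribution function. Near the static branch, Eqs.~\eqref{eqn:T} and~\eqref{eqn:TBH} reduce to
\begin{align}
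T&\simeq\frac1\kappa\ln\frac{4(M-Q_*)}{Q-Q_*} \ , \nonumber\\
T_{\rm BH}&\simeq\frac1\kappa\ln\frac{2(h-1)(M-Q_*)}{Q_*-Q} \ .
\label{eqn:log}
\end{align}
This is the type I law with timescale $1/\kappa$. The surface gravity appears because the growing term in Eq.~\eqref{eqn:master} has rate $\lambda$ in central time, and hence $\lambda k\simeq\kappa$ in advanced time.

Near the extremal branch, we find instead
\beq
T=\frac{\sqrt2\,\pi M}{\sqrt{Q/M-1}}+O(1/|a_0|) \ .
\label{eqn:power}
\eeq
The coefficient agrees with that of the thin dust shell in Ref.~\cite{LR}. If the critical point is approached with $a_0=0$, the power is the same but the coefficient is halved. If it is approached with $Q=M$ and $a_0>0$, then $T\simeq2/a_0$.

The coefficient in Eq.~\eqref{eqn:power} also applies far from the critical point. Suppose that $q_0^2\ge1+\ell_0^2/M^2$, which for $\ell_0\approx0.52M$, as in Ref.~\cite{East}, requires $q_0\gtrsim1.13$. Consider any family of regular solutions with $Q\to M^+$ whose edge passes outward through a fixed radius $R_1<M$, with speed bounded below. In Appendix~\ref{app:edge} we show that it reaches a fixed radius $R_f>M$ after a further time $\sqrt2\pi M(Q/M-1)^{-1/2}+O(M)$.

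Lastly, consider the extremal threshold solutions. These form promptly in the sense that $T_{\rm BH}$ stays finite as $Q\to M^-$. However, this time diverges at the critical point. Equations~\eqref{eqn:TBH} and~\eqref{eqn:R} give
\begin{align}
T_{\rm BH}&\simeq(h-1)/|a_0| \ , \nonumber\\
M-\min\Ro&\simeq\left(h-\sqrt{h^2-1}\right)M^2|a_0| \ .
\label{eqn:depth}
\end{align}
Comparing with Eq.~\eqref{eqn:staticlimit}, the smallest radius reached at threshold has a kink at $a_0=0$. The product of the two quantities in Eq.~\eqref{eqn:depth} depends only on $h$ and $M$. It is therefore fixed by the static shells on the other side of the critical point, and could be tested numerically with no free parameter.

\section{Extending to smooth distributions}

A distribution with a single value of angular momentum is not smooth on the full mass shell. To remove this restriction, let $F$ depend also on $\ell$. We average the matter terms in the field equations with a smooth probability density in $\ell$ supported near $\ell_c$, and take the supremum over its support in Eq.~\eqref{eqn:eta}. The identities in Appendix~\ref{app:evo} are linear in the matter terms, and the estimates in Appendix~\ref{app:stab} hold for each $\ell$. In Appendix~\ref{app:edge} we use the largest $\ell$ in Eq.~\eqref{eqn:U}. Theorem~\ref{thm:main} is therefore unchanged, and it has the following consequence.

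\begin{theorem}
\label{thm:smooth}
For every $q_0>1$ and $M>0$, there are smooth, asymptotically flat Cauchy data on $\mathbb R^3$ for the Einstein-Maxwell-Vlasov equations that form an exactly extremal \rn{} black hole of mass $M$ in finite advanced time.
\end{theorem}

To prove this, take a critical shell from Theorem~\ref{thm:static}. Choose a continuous path of data with $a_-=-a_0=\alpha$, $\alpha/8\le a_+\le\alpha/2$, and $\eta=O(\alpha)$. Mollify these data in $(s,p)$ and spread them in $\ell$, so narrowly that $\eta$ and the amplitudes change by $o(\alpha)$. For small $\alpha$, Eq.~\eqref{eqn:Delta} shows that $\Delta$ changes sign along the path. Some member therefore has $Q=M$ exactly. Applying Theorem~\ref{thm:main}(a) to these members as $\alpha\to0$ shows that they form black holes. The solutions are smooth by Appendix~\ref{app:stab}, and rescaling gives any $M$.

It remains to find a Cauchy surface. A static slice of the critical shell, from the center to $s_1$, spans a fixed range of $v$. Translate it to small, fixed $x$. For small $\alpha$ it is spacelike in the perturbed solution. By Eq.~\eqref{eqn:master}, it ends in the \rn{} region outside the horizon, from where it can be continued smoothly to spatial infinity. This completes the proof. By Ref.~\cite{Reall}, the range $q_0>1$ is optimal.

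\section{Discussion and Conclusion}

We have shown that collapse near the extremal critical point is governed by three numbers, which measure how the exterior of the shell departs from $AdS_2\times S^2$. The difference $M-Q$ is, to leading order, a Lorentzian quadratic form in these numbers. Extremal data thus form a cone with the critical solution at its apex. The threshold follows the cone for $a_0<0$, and leaves it along the tangent plane $a_+=0$ for $a_0>0$. This explains why the two kinds of critical collapse meet. Their scaling laws are the two ways in which $\int_0^\infty dx/P$ can diverge: a root of $P$ comes in from infinity, or two complex roots pinch the real axis.

Our results have some limits. On the escaping side we control the outer edge, which is how the dispersal time was defined in Ref.~\cite{East}. We do not prove that all of the matter disperses, and following the edge to a fixed large radius assumes that it stays regular. On the static branch, we confine the threshold to a narrow wedge but do not show that the solution exactly at threshold tends to a static shell. Finally, we do not prove that the particular data of Ref.~\cite{East}, which start far from the critical shell, enter the neighborhood studied here.

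Equation~\eqref{eqn:master} relies only on an electrovacuum exterior and on the bound~\eqref{eqn:stab}. We therefore expect Eq.~\eqref{eqn:T} to hold for other compactly supported charged matter. Whether it also describes rotating bodies near the extremal Kerr limit, in line with the proposal of Ref.~\cite{East}, is open. In that case gravitational waves prevent the exterior equations from closing.

\appendix

\section{Evolution equations}
\label{app:evo}

Let $q$ be the enclosed charge, $\mu^2=1+\ell_0^2/r^2$, and $\Phi=\int_0^s q\,r^{-2}ds$. The particles move according to the Hamiltonian $E=Ap/2+\mu^2/(2p)-q_0\Phi$:
\beq
\frac{ds}{dv}=\frac A2-\frac{\mu^2}{2p^2} \ , \quad
\frac{dp}{dv}=-Bp+\frac{\ell_0^2r'}{pr^3}+\frac{q_0q}{r^2} \ .
\label{eqn:flow}
\eeq
The Vlasov equation says that $F$ is constant along this flow. Define $N_j=\int Fp^jdp$. For the particles, $4\pi r^2T_{ss}=N_1$ and $8\pi r^4T^\theta{}_\theta=\ell_0^2N_{-1}$, while the trace of $4\pi r^2T_{ab}$ on the $(v,s)$ plane is $-\mu^2N_{-1}$. Gauss's law and the corresponding three Einstein equations are
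\begin{subequations}
\label{eqn:fields}
\begin{align}
q'&=q_0N_0 \ , \qquad r''=-N_1/r \ , \label{eqn:r}\\
2(rz)'&=1-q^2/r^2-\mu^2N_{-1} \ , \label{eqn:z}\\
B'&=\frac{2zr'-1}{r^2}+\frac{2q^2}{r^4}+\frac{2\mu^2-1}{r^2}N_{-1} \ . \label{eqn:B}
\end{align}
\end{subequations}
We integrate these outward from the flat region, where $q=B=0$ and $z=1/2$.

This treats $z$ as an independent unknown, so we must check that Eq.~\eqref{eqn:zdef} follows. The first moment of the Vlasov equation is
\begin{align}
\dot N_1+\frac A2N_1'+2BN_1={}&\frac12(\mu^2N_{-1})'\nonumber\\
&+\frac{\ell_0^2r'}{r^3}N_{-1}+\frac{qq'}{r^2} \ .
\end{align}
Let $Z=\dot r+Ar'/2$. Using this equation and Eq.~\eqref{eqn:fields}, both $Z''-N_1Z/r^2$ and $z''-N_1z/r^2$ are equal to
\[
r'\left[\frac{2zr'-1+\mu^2N_{-1}}{r^2}+\frac{2q^2}{r^4}\right]-\frac{qq'}{r^3}-\frac{(\mu^2N_{-1})'}{2r} \ .
\]
Since $Z=z$ near the center, they agree everywhere.

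The remaining Maxwell equation follows from charge conservation. The residual of the Einstein equations then has the form $e\,dv\otimes dv$. The Bianchi identity gives $(r^2e)'=0$, so $e=0$. This last component is the Raychaudhuri equation
\beq
\dot z+Az'/2-Bz=-\mu^4N_{-3}/(4r) \ .
\eeq
For Lipschitz $F$ these identities hold as distributions. They show that $\dot q$, $\dot z$, and $\dot r'$ are continuous. So is $\dot B$, as one sees by integrating Eq.~\eqref{eqn:B}, eliminating $\dot N_{-1}$ with the Vlasov equation, and integrating by parts. Hence $A$ is $C^1$, while $r$ and the particle worldlines are $C^2$, with locally uniform bounds. This is what we mean by a regular solution.

\section{Dependence on initial data}
\label{app:stab}

Let $\mathcal K$ be a compact neighborhood of $\supp F_c$ in $\{0<s<s_1,\ p>0\}$. While $D$ is small, $F$ is supported in $\mathcal K$ and each $N_j$ is within $O(D)$ of its critical value. Equations~\eqref{eqn:fields} are ordinary differential equations that are regular for $r>0$. Thus $r$, $r'$, $z$, $q$, $A$, and $B$ are within $O(D)$ of their critical values on $[0,s_1]$, and have bounded $s$ derivatives. The phase space velocity $V$ in Eq.~\eqref{eqn:flow} is therefore uniformly Lipschitz on $\mathcal K$, with $|V-V_c|=O(D)$.

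In a short time $\delta v$, the flows of $V$ and $V_c$ from a common point separate by $O(D\,\delta v)$. Each flow stretches distances by at most a factor $1+O(\delta v)$. The first flow transports $F$, while the second preserves the Lipschitz function $F_c$ and its support. So both $\sup|F-F_c|$ and $d_H$ increase by $O(D\,\delta v)$. This holds in either time direction, and gives Eq.~\eqref{eqn:stab}.

For existence, define $F^{(n+1)}$ by transporting the data with the velocity computed from $F^{(n)}$, starting from $F^{(0)}=F_c$. The iterates obey the same bound, and their Lipschitz constants grow at most exponentially in $|v|$, uniformly in $n$. Comparing flows as above bounds $\sup|F^{(n+1)}-F^{(n)}|$ by a constant times the time integral of $\sup|F^{(n)}-F^{(n-1)}|$. The iterates thus converge to a unique Lipschitz solution on the whole interval. Since $V$ has one more derivative than $F$, higher derivatives of $F$ are bounded by induction, and smooth data give smooth solutions.

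We next show that the amplitudes can be prescribed. Choose a point $(s_*,p_*)$ where $F_c>0$, with $s_*$ close to $s_e$. The functions $p^{-1}$, $1$, and $p$ are linearly independent on any interval. There are therefore three smooth perturbations of $F_c$, supported near this point, that change the integrals $\nu_j=\int N_j\,ds$ independently for $j=-1,0,1$. As their width in $s$ goes to zero, the linearization of Eqs.~\eqref{eqn:r} and~\eqref{eqn:z} gives the jumps
\[
\delta(r-q,\,r',\,z)=-\left(q_0\,\delta\nu_0,\ \frac{\delta\nu_1}{r},\ \frac{\mu^2\delta\nu_{-1}}{2r}\right) .
\]
The linearized propagator from $s_*$ to $s_e$ tends to the identity as $s_*\to s_e$, and the vacuum propagation of $X$ from $s_e$ to $s_1$ is invertible. For suitable fixed perturbations, the map from their three coefficients to $X(0)$ thus has an invertible derivative. The inverse function theorem gives every small $X(0)$, with $F\ge0$ and $\eta=O(\eps)$.

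\section{Constructing critical solutions}
\label{app:static}

Here we prove Theorem~\ref{thm:static}. Static charged shells were constructed numerically in Ref.~\cite{AER} and analytically in Ref.~\cite{Thaller}. We perturb a thin shell limit like the one studied for neutral particles in Ref.~\cite{GR}.

Let $F=\delta^{-5/2}(E_0-E)_+$. For this construction we use units where the inner radius is one, so $E_0^2=1+\ell_0^2$. Write $p=\mu e^\theta/\sqrt A$ and $\psi=E_0-\mu\sqrt A+q_0\Phi$. Then
\[
E_0-E=\psi-2\mu\sqrt A\sinh^2(\theta/2) \ .
\]
Using $\psi^{-1/2}\sinh(\theta/2)$ as the integration variable shows that $N_j=\delta^{-5/2}\psi_+^{3/2}n_j$. The functions $n_j(\psi,r,A)$ are smooth and positive, and $n_j=(\mu/\sqrt A)^jn_0$ at $\psi=0$.

Now set $s=1+\delta\,\xi$ and $\psi=\delta\,\Psi$. Equations~\eqref{eqn:fields}, together with
\beq
\frac{d\Psi}{d\xi}=-\frac{\mu B}{\sqrt A}+\frac{\sqrt A\,\ell_0^2r'}{\mu r^3}+\frac{q_0q}{r^2} \ ,
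\eeq
form a system in $\xi$ that is $C^1$ in the unknowns and in $(\ell_0,\delta)$, including at $\delta=0$. At $\delta=0$ we have $r=A=1$. In terms of the enclosed rest mass $m=\int_0^\xi n_0\Psi_+^{3/2}d\xi$, the other fields are
\[
q=q_0m \ , \quad r'=1-\mu m \ , \quad B=(1+2\ell_0^2)m/\mu \ .
\]
Therefore
\beq
\frac{d\Psi}{d\xi}=\frac{\ell_0^2}{\mu}-\Gamma m \ , \qquad \Gamma=1+3\ell_0^2-q_0^2 \ ,
\eeq
and $d^2\Psi/d\xi^2=-\Gamma n_0\Psi_+^{3/2}$ with $\Psi(0)=0$. If $\Gamma>0$, then $\Psi$ returns to zero at finite $\xi$ with its slope reversed. At that point
\beq
m=\frac{2\ell_0^2}{\mu\Gamma} \ , \qquad k=\frac{1+\ell_0^2-q_0^2}{\Gamma} \ .
\eeq
Thus $k$ vanishes at $\ell_0^2=q_0^2-1$, where $\Gamma=2\ell_0^2>0$, $Q=1$, and
\[
\frac{dk}{d\ell_0}=\frac1{\ell_0}>0 \ , \qquad
\frac{d\ln(\ell_0/Q)}{d\ell_0}=\frac2{\ell_0}+\frac{\ell_0}{\mu^2}>0 \ .
\]

Because the zero of $\Psi$ is transverse, it persists for small $\delta>0$, and the fields there are $C^1$ in $(\ell_0,\delta)$. Setting $F=0$ beyond it gives a static shell. By the implicit function theorem, $k$ has a simple zero in $\ell_0$ for every small $\delta>0$. Equation~\eqref{eqn:staticmass} gives $M-Q=O(k^2)$, so $\ell_0/M$ is an increasing parameter there. This proves (i). It also shows that $\ell_c/M\to\sqrt{q_0^2-1}$ as $\delta\to0$.

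For (ii), we use a radial version of the argument for the Bogomol'nyi bound~\cite{GH,Reall}. Let $\chi=\sqrt A\,r'$ and $W=r(1-\chi)-q$. With $z=Ar'/2$, Eqs.~\eqref{eqn:r} and~\eqref{eqn:z} give
\beq
W'+\frac{r(1-\chi)+q}{2r^2\sqrt A}\,W=\int F(\mu\cosh\theta-q_0)\,dp \ .
\eeq
For a critical shell, $W=0$ both near the center and at the edge. The integral of the right side against a positive integrating factor must then vanish. Since $r''\le0$ and $r'(s_e)=0$, we have $r\le M$, and so $\mu\ge\mu(M)$. Also $\cosh\theta>1$ almost everywhere. Hence $q_0>\mu(M)$, which is Eq.~\eqref{eqn:bound}.

Finally, a particle at $s_e$ is at a maximum of $s(v)$. By Eq.~\eqref{eqn:flow}, it has $p=\mu/\sqrt A$ and $dp/dv\le0$. At the edge, therefore,
\beq
B\ge\frac{q_0\sqrt A}{\mu M}>\frac{\sqrt A}{M} \ .
\eeq
This gives $\lambda^2>0$ and $h>1$.

\section{Motion of the outer edge}
\label{app:edge}

The edge does not follow a single orbit, because particles overtake one another. However, overtaking can only increase its velocity. In this appendix we write $R=\Ro$, and assume $k>0$ and $f(R)>0$.

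The function $R(t)$ is the maximum of the particle radii, whose second derivatives are locally uniformly bounded. It is therefore semiconvex, and $d^2R/dt^2$ is a measure with nonnegative singular part. At almost every time, $R$ has a second order expansion. A particle that attains the maximum at such a time has the same $dr/dt$ as the edge, and no larger $d^2r/dt^2$. By continuity, the fields at this particle are exactly those of \rn.

Define the rapidity $\zeta$ and a function $U$ by
\beq
\frac{dR}{dt}=\frac f2\left(1-e^{-2\zeta}\right) \ , \qquad U=\sqrt f\cosh\zeta \ .
\label{eqn:zeta}
\eeq
A \rn{} orbit conserves $\mu U+q_0Q/r$. Since $d\mu/dr<0$, it has $dU/dr\ge q_0Q/(\mu r^2)$. At fixed radius, $U$ increases with $dR/dt$ when $\zeta>0$, and decreases with it when $\zeta<0$. On any interval where $\zeta$ has one sign, the edge thus obeys
\beq
\frac{dU}{dR}\ge\frac{q_0Q}{\mu R^2}
\label{eqn:U}
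\eeq
in the sense of measures.

We use this in two ways. First, suppose that at some $R_1>M$ both $|\zeta|$ and $q_0/\mu-1$ are bounded below by positive constants, and that $|M^2-Q^2|/f(R_1)$ is sufficiently small. Follow the edge in the time direction in which $R$ increases. We have the identity
\beq
\frac{d\sqrt f}{dR}=\frac{Q}{R^2}\left(1+\frac{M^2-Q^2}{Q^2f}\right)^{1/2} \ .
\eeq
With Eq.~\eqref{eqn:U}, it gives $dU\ge\beta\,d\sqrt f$ for some $\beta>1$. Then $\cosh\zeta\ge\min[\cosh\zeta(R_1),\beta]$, so the edge never turns around. Moreover $|dt/dR|=O(1/f)$, and the time spent between $R_1$ and any bounded $R_f$ is
\beq
O\left[M^2/(R_1-M)\right] \ .
\label{eqn:tail}
\eeq

Second, suppose that $q_0\ge\mu(M)$, that $Q\to M^+$, and that $\zeta$ is bounded below by a positive constant at a fixed $R_1<M$. On $[R_1,R_f]$, $\sqrt f$ tends uniformly to $|1-M/R|$. This function decreases for $R<M$, and for $R>M$ it grows no faster than the limit of the bound in Eq.~\eqref{eqn:U}. So $U-\sqrt f\ge b$ throughout, for some $b>0$. It follows that $e^{2\zeta}-1\ge4(\cosh\zeta-1)^2\ge4b^2/f$, and hence $0\le dt/dR-2/f\le1/(2b^2)$. With $w^2=Q^2-M^2$,
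\begin{align}
\int\frac{2\,dr}{f}={}&\frac{2(M^2-w^2)}{w}\arctan\frac{r-M}{w}\nonumber\\
&+2M\ln\left[(r-M)^2+w^2\right]+2r \ .
\label{eqn:tortoise}
\end{align}
The time from $R_1$ to $R_f$ is therefore $2\pi M^2/w+O(M)$, as stated in the main text.

\section{Deriving the timescales}
\label{app:times}

Here we complete the proof of Theorem~\ref{thm:main}. Fix a large number $K$. Let $x_-=1/K$ and, if $a_+>0$, let $x_+=K\eps/a_+$. By our assumptions $x_+=O(\eta^{-c/2})$, and $\rho=o(\eps)$ for $x_-\le x\le O(\eta^{-c/2})$.

We first bound the time spent before $x_-$ and after $x_+$. The outermost point of $\supp F_c$ is unique, and has $\mu^2/p^2=A(s_e)=\lambda^2(h^2-1)$. Since $d_H\to0$, the outermost particles of $F$ have the same $\mu^2/p^2$ up to $o(1)$. Equations~\eqref{eqn:flow} and~\eqref{eqn:zeta} give $e^{2\zeta}=fp^2/(k\mu)^2$. Using Eq.~\eqref{eqn:master}, we find at $x_\pm$ that
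\[
e^{2\zeta}=\left(\frac{h+1}{h-1}\right)^{\pm1}+O(1/K)+o(1) \ .
\]
At these points $\Ro-M$ is of order $K\eps$, and $|M^2-Q^2|/f=O(K^{-2})$. By Eq.~\eqref{eqn:bound}, $q_0/\mu-1$ is bounded below. So Eq.~\eqref{eqn:tail} applies, and the time between $x_\pm$ and the corresponding passage through $R_f$ is $O[1/(K\eps)]$. The same bound holds for $\int dx/P$ over $x<x_-$ and $x>x_+$. These terms drop out when we let $K\to\infty$ after taking the limit along the sequence. If $R_f-M\le\eps\eta^{-c/4}$, Eq.~\eqref{eqn:R} shows that the passages through $R_f$ occur within $\eta^c\le x\le\eta^{-c}$, where regularity has been proved.

There are now three cases. In sorting them, note that $a_0^2-\Delta=4a_+a_-[1+o(1)]$ whenever $|a_+|\ge\eps\eta^{c/2}$. This also allows us to replace the discriminant of $P$ by $\Delta$ in the final formulas.

\emph{Collapse: $\Delta\ge\Delta_*$.} Here $Q\le M$, and the horizon radius is $r_+=Q+\kappa+O(\eps^2)$. Let $x_1$ be the first positive root of $P$. (If the limit of $P/\eps$ has a double root, we first replace $P$ by $\eps$ times that limit, which changes Eq.~\eqref{eqn:master} by $o(\eps)$ on compact sets.) We have $x_1=O(\eta^{-c/2})$. To leading order, $P=d(\kappa+a_+d)$ with $d=x_1-x$, and $2a_+x_1=-a_0-\kappa$. Equation~\eqref{eqn:R} becomes
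\beq
\Ro-r_+=\frac Px\left(h-1-\frac{2x}{x_1-x}\right)+o(\eps)
\eeq
for $x_-\le x<x_1$. The edge thus crosses $r_+$ at $x\simeq x_H$, where
\[
x_H=\frac{h-1}{h+1}\,x_1 \ .
\]
Up to any fixed fraction of $x_1$, $P/x$ is at least of order $\eps$, so $k>0$. The crossing therefore takes place at finite advanced time. Afterward no particle can return to $r\ge r_+$, and this region is the exterior of a \rn{} black hole. By Eqs.~\eqref{eqn:t} and~\eqref{eqn:k},
\[
T_{\rm BH}\simeq\int_0^{x_H}\frac{dx}{P}
=\frac1\kappa\left[\ln\frac{d}{\kappa+a_+d}\right]_{d=2x_1/(h+1)}^{d=x_1} ,
\]
which is Eq.~\eqref{eqn:TBH}.

\emph{Escape, away from the extremal branch.} Suppose that $\Delta<\Delta_*$, and that the limit of $P/\eps$ has no positive double root. Then $a_+>0$, and $P/x\ge a_0+2\sqrt{a_+a_-}$ is at least of order $\eps$ for all $x>0$. So $\lambda k\simeq P/x$ uniformly on $[x_-,x_+]$, and $T\simeq\int_0^\infty dx/P$. This integral is Eq.~\eqref{eqn:T}.

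\emph{Escape, near the extremal branch.} In the remaining case, the limit of $P/\eps$ has a double root $x_1>0$. Then $\hat a_0<0$, $Q>M$, and $\Delta=o(\eps^2)$. The error in Eq.~\eqref{eqn:k} is too large near $x_1$, so we use the exact equations there. By Eq.~\eqref{eqn:lin}, the limit of $z/\eps$ is positive at $x_1$, and the limit of $y/\eps$ changes from negative to positive. Choose a small, fixed interval around $x_1$ on which $z$ is at least of order $\eps$. Since $Q>M$, we have $f>0$, and so $k=f/(2z)$ stays positive. Along $s=s_1$, Eqs.~\eqref{eqn:f}, \eqref{eqn:t}, and~\eqref{eqn:X} give
\beq
dt=\frac{2\,dr}{f}+\frac{A\,dv}{2z} \ .
\eeq
The second term contributes $O(1/\eps)$. At the ends of the interval, $r-M$ has opposite signs and magnitude of order $\eps$. By Eq.~\eqref{eqn:tortoise}, the first term contributes $2\pi/\sqrt{-\Delta}+O(1/\eps)$. On the rest of $[x_-,x_+]$, $k$ is at least of order $\eps$, which adds a further $O(1/\eps)$. This proves Eq.~\eqref{eqn:power}, and with it Eq.~\eqref{eqn:T} in this case.

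\end{document}
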